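# A short proof of the Barvinok–Rudelson estimate for the volume of a polyhedron

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $P$ be a polytope cut out of the orthant $\mathbb R^n_+$ by $m$ independent linear equations. Barvinok and Rudelson proved that an explicit expression $\mathcal E$, computed from the analytic center of $P$, differs from $\operatorname{vol}P$ by a factor at most exponential in $m$. We give a short proof of their theorem with better constants: $(2\pi e)^{-m/2}\mathcal E\le\operatorname{vol}P\le\mathcal E$. It needs neither the Brascamp–Lieb inequality, nor Grünbaum's inequality, nor thin shell estimates.

## 1. Introduction

Randomized algorithms approximate the volume of a convex body in polynomial time [D+91], while deterministic algorithms that see the body only through an oracle cannot [BF87]. For polytopes of the form $\{x\ge0:\ Ax=b\}$, where $A$ has $m$ rows, Barvinok and Rudelson [BR24] found a deterministic formula that is accurate within a factor of $\gamma^m$, however many variables there are. Their proof gives $\gamma=4.89$ for large $m$.

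Following Barvinok and Hartigan [BH10], they write the ratio of the volume to the formula as $p(b)$. Here $p$ is the density of a linear image of independent exponential random variables, and $b$ is its mean. They bound $p(b)$ from above by a Fourier integral, which may diverge. When all columns of a certain matrix are short, the integral is estimated by the Brascamp–Lieb inequality and a study of one-dimensional integrals. Long columns are removed by an induction with conditional densities. There are two lower bounds, one based on Grünbaum's inequality and one that also uses the thin shell estimate of Klartag and Lehec [KL22].

We start from the same density, but estimate $\int p^2$ instead. The Fourier integral then always converges, and a Gaussian integration and the Cauchy–Binet formula bound it by $2^{-m}$, with no cases to distinguish. Log-concavity gives $p(b)\le2^m\int p^2$, so $p(b)\le1$. Both lower bounds are replaced by one application of Jensen's inequality. The result is $\gamma=\sqrt{2\pi e}<4.14$ for every $m$. Apart from calculus and linear algebra, we rely only on Plancherel's identity and on Prékopa's theorem that marginals of log-concave functions are log-concave.

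The individual steps have precedents, and our contribution is to combine them for this problem.

- The bound $\int p^2\le2^{-m}$ is equivalent to the inequality of Meyer and Pajor [MP88] for sections of the cross-polytope. Our proof of it follows the Gaussian mixture method of [E+18]. In particular, formula (4.1.1) is a form of Lemma 2 of Nayar and Tkocz [NT20], who also expand the determinant occurring in it.
- The passage from $\int p^2$ to $p(b)$ is a special case of Theorem IV.1 of Bobkov and Madiman [BM11].
- The lower bound is the standard entropy comparison with a Gaussian, cf. Section V of [BM11], written without entropy.

All three steps are proved below. The bound $p\le1$ can also be deduced from heavier results. One can combine Proposition I.2 of [BM11] with the Zamir–Feder entropy inequality [ZF93], or with the sharp entropy bound for all log-concave densities recently announced in [Op26]. We use none of these.

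## 2. The main result and some consequences

### (2.1) The setup

Fix a real $m\times n$ matrix $A$ of rank $m<n$ and a vector $b\in\mathbb R^m$. Throughout, the polyhedron
$$P=\{x\in\mathbb R^n_+:\ Ax=b\}$$
is bounded and contains a point with positive coordinates. Its $(n-m)$-dimensional Euclidean volume is denoted by $\operatorname{vol}P$.

The *analytic center* $z=(\zeta_1,\dots,\zeta_n)$ of $P$ is the point of $P$ maximizing the strictly concave function
$$f(x)=n+\sum_{j=1}^n\ln\xi_j,\qquad x=(\xi_1,\dots,\xi_n).$$
All $\zeta_j$ are positive, since $f=-\infty$ wherever a coordinate vanishes. We put
$$B=A\operatorname{diag}(\zeta_1,\dots,\zeta_n)\qquad\text{and}\qquad \mathcal E(A,b)=e^{f(z)}\frac{\sqrt{\det AA^T}}{\sqrt{\det BB^T}}.$$

**(2.2) Theorem.** *For $A$, $b$ and $P$ as in Section 2.1,*
$$(2\pi e)^{-m/2}\,\mathcal E(A,b)\ \le\ \operatorname{vol}P\ \le\ \mathcal E(A,b).$$

This contains all three parts of Theorem 2.2 of [BR24], which we now state.

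**(2.3) Corollary (Barvinok–Rudelson).** *Write $\mathcal E=\mathcal E(A,b)$.*

1. *If $\alpha_0\approx0.7149$ is the root in $(0,1)$ of the equation $\int_{\mathbb R}(1+s^2)^{-1/(2\alpha)}\,ds=2\pi$, then*
$$\operatorname{vol}P\le\alpha_0^{-m/2}\,\mathcal E\le(1.19)^m\,\mathcal E.$$
2. *We have*
$$\operatorname{vol}P\ge\frac{2\,\Gamma\left(\frac{m+2}2\right)}{\pi^{m/2}e^{(m+2)/2}(m+2)^{m/2}}\,\mathcal E.$$
3. *For every $\gamma\ge0$,*
$$\operatorname{vol}P\ge e^{-\gamma\sqrt m\ln^4(m+1)}(2\pi e)^{-m/2}\,\mathcal E\ge e^{-\gamma\sqrt m\ln^4(m+1)}(0.24)^m\,\mathcal E.$$

(In [BR24], Part 3 is asserted for some positive $\gamma$.)

*Proof.* Parts 1 and 3 are immediate from Theorem 2.2, because $\alpha_0<1$ and $(2\pi e)^{-1/2}>0.24$. With $s=(m+2)/2$, the coefficient in Part 2 equals
$$\frac2e\cdot\frac{\Gamma(s)}{s^{s-1}}\cdot(2\pi e)^{-m/2}.$$
So it suffices to check that $\Gamma(s)\le s^{s-1}$. This holds for $s=1$ and $s=3/2$, and it passes from $s$ to $s+1$ since $\Gamma(s+1)=s\Gamma(s)\le s^s\le(s+1)^s$. ∎

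### (2.4) Example: products of simplices

Let $P$ be the product of $m$ copies of the simplex $\{x\in\mathbb R^k_+:\ \xi_1+\dots+\xi_k=k\}$, where $k\ge2$. Then $z=(1,\dots,1)$ and $B=A$, so
$$\frac{\operatorname{vol}P}{\mathcal E(A,b)}=\left(\frac{k^{k+1/2}}{k!\,e^k}\right)^m\longrightarrow(2\pi)^{-m/2}\quad\text{as}\quad k\to\infty.$$
Thus the lower bound must decay exponentially in $m$. We do not claim that the constants in Theorem 2.2 are optimal.

In Section 3 we express the volume through a density. Sections 4 and 5 bound that density from above and from below.

## 3. Preliminaries

### (3.1) Log-concave functions

A function $g\ge0$ is *log-concave* if $\ln g$, with values in $\mathbb R\cup\{-\infty\}$, is concave. Prékopa's theorem [Pr73] states that if $g(y,u)$ is log-concave on $\mathbb R^m\times\mathbb R^d$ and integrable in $u$ for each $y$, then $y\mapsto\int g(y,u)\,du$ is log-concave.

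### (3.2) Normalization

Let $W=(BB^T)^{-1/2}$. Replacing $(A,b)$ by $(WA,Wb)$ keeps $P$ and $z$, replaces $B$ by $WB$, and multiplies both determinants in $\mathcal E(A,b)$ by $(\det W)^2$. Hence we may assume that
$$BB^T=I_m.\tag{3.2.1}$$

### (3.3) The volume as a density

This reduction is from [BH10]; we include the argument. Let $X_1,\dots,X_n$ be independent random variables with density $e^{-\xi}$ on $\xi\ge0$, so that each has mean $1$ and variance $1$. The vector $Z=(\zeta_1X_1,\dots,\zeta_nX_n)$ has the log-concave density
$$g(x)=\frac1{\zeta_1\cdots\zeta_n}\exp\Big\{-\sum_{j=1}^n\frac{\xi_j}{\zeta_j}\Big\}\quad\text{on }\mathbb R^n_+,\qquad g(x)=0\quad\text{elsewhere}.$$
Denote the columns of $B$ by $b_1,\dots,b_n$ and let
$$Y=AZ=\sum_{j=1}^nX_jb_j.$$
By independence and (3.2.1),
$$\mathbf E\,Y=Az=b\qquad\text{and}\qquad\mathbf E\,\|Y-b\|^2=\sum_{j=1}^n\|b_j\|^2=m.\tag{3.3.1}$$

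On $\mathbb R^n$ we use the linear coordinates $(y,u)$, where $y=Ax$ and $u$ is the orthogonal projection of $x$ onto $\ker A$. Since $dx=(\det AA^T)^{-1/2}\,dy\,du$, the vector $Y$ has density
$$p(y)=\frac1{\sqrt{\det AA^T}}\int_{\{x:\ Ax=y\}}g.$$
The function $p$ is bounded, because $g(x)\le Ce^{-c\|x\|}\le Ce^{-c\|u\|}$ for some $C,c>0$. It is positive near $b$, because $g$ is positive near $z$. It is log-concave by Prékopa's theorem.

For $x\in P$, the derivative of $f$ at $z$ in the direction $x-z$ vanishes, which says that $\sum_j\xi_j/\zeta_j=n$. Hence $g=e^{-f(z)}$ on $P$, while $g=0$ on the rest of $\{x:\ Ax=b\}$. In view of (3.2.1),
$$p(b)=\frac{\operatorname{vol}P}{\mathcal E(A,b)}.\tag{3.3.2}$$
It remains to show that $(2\pi e)^{-m/2}\le p(b)\le1$.

## 4. Proof of the upper bound

**(4.1) Lemma.** *The density $p$ satisfies $\displaystyle\int_{\mathbb R^m}p(y)^2\,dy\le2^{-m}$.*

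*Proof.* For real $s$ we have
$$\big|\mathbf E\,e^{isX_j}\big|^2=\frac1{1+s^2}=\mathbf E\,e^{-s^2X_j}.$$
Therefore, by independence, for $t\in\mathbb R^m$,
$$\big|\mathbf E\,e^{i\langle t,Y\rangle}\big|^2=\mathbf E\exp\Big\{-\sum_{j=1}^nX_j\langle b_j,t\rangle^2\Big\}=\mathbf E\,e^{-\langle Mt,t\rangle},$$
where $M=B\operatorname{diag}(X_1,\dots,X_n)B^T$ is almost surely positive definite. Applying Plancherel's identity and then computing the Gaussian integral, we get
$$\int_{\mathbb R^m}p^2=\frac1{(2\pi)^m}\,\mathbf E\int_{\mathbb R^m}e^{-\langle Mt,t\rangle}\,dt=\frac1{2^m\pi^{m/2}}\,\mathbf E\,(\det M)^{-1/2}.\tag{4.1.1}$$

For an $m$-element set $S\subset\{1,\dots,n\}$, let $w_S$ be the square of the minor of $B$ with columns in $S$. The Cauchy–Binet formula gives
$$\det M=\sum_Sw_S\prod_{j\in S}X_j\qquad\text{and}\qquad\sum_Sw_S=\det BB^T=1.$$
The function $s\mapsto s^{-1/2}$ is convex, and $\mathbf E\,X_j^{-1/2}=\Gamma(1/2)=\sqrt\pi$. Hence
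$$\mathbf E\,(\det M)^{-1/2}\le\sum_Sw_S\prod_{j\in S}\mathbf E\,X_j^{-1/2}=\pi^{m/2}.$$
Substituting this in (4.1.1) proves the lemma. ∎

### (4.2) Proof of the upper bound in Theorem 2.2

By log-concavity, $p(b)\,p(y)\le p\big(\frac{b+y}2\big)^2$ for all $y$. We integrate over $y$ and use Lemma 4.1:
$$p(b)\le\int_{\mathbb R^m}p\Big(\frac{b+y}2\Big)^2\,dy=2^m\int_{\mathbb R^m}p(y)^2\,dy\le1.$$
By (3.3.2), this is the required bound. ∎

## 5. Proof of the lower bound

The concave function $\ln p$ is finite near $b$, so its graph has a supporting hyperplane at $b$. That is, for some $v\in\mathbb R^m$,
$$p(b)\ge p(y)\,e^{-\langle v,\,y-b\rangle}\quad\text{for all}\quad y\in\mathbb R^m.$$
Multiply both sides by the Gaussian density $(2\pi)^{-m/2}e^{-\|y-b\|^2/2}$ and integrate over $y$. By Jensen's inequality and (3.3.1),
$$
\begin{aligned}
p(b)&\ge(2\pi)^{-m/2}\,\mathbf E\exp\Big\{-\tfrac12\|Y-b\|^2-\langle v,Y-b\rangle\Big\}\\
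&\ge(2\pi)^{-m/2}\exp\Big\{-\tfrac12\mathbf E\,\|Y-b\|^2-\langle v,\mathbf E\,Y-b\rangle\Big\}=(2\pi e)^{-m/2}.
\end{aligned}
$$
Together with (3.3.2), this completes the proof of Theorem 2.2. ∎
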